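\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bq}{\mathbf q}
\newcommand{\bj}{\mathbf j}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Universality of Gaussian fluctuations for Internal DLA}
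\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fluctuation theory of Internal DLA rests on two exact properties: the model is abelian, and sums of harmonic functions over the cluster are martingales. Both are lost when one changes what a particle does at the boundary, for instance by letting it stick only with probability $p$. We show that the conclusions survive. For an arbitrary, even adversarial, boundary rule of bounded range, the cluster in $\Z^d$ is a ball up to an error $O(\log r)$. In the plane we couple the arrival times, up to an error of order one, to a Gaussian free field whose normalisation does not depend on the rule. It follows that the GFF is the scaling limit of every infinite-volume limit of the fluctuations. For sticking probabilities at least $3/4$ we also prove the central limit theorem at the scale of the whole cluster.
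\end{abstract}

\maketitle

\section{Introduction}

Internal Diffusion Limited Aggregation (IDLA) builds a random subset of $\Z^d$ by releasing simple random walks from the origin, one after another, and adding the first vacant site that each of them visits. It goes back to Meakin and Deutch~\cite{MD}, who had etching and polishing in mind, and to Diaconis and Fulton~\cite{DF}. The cluster is asymptotically a ball~\cite{LBG}. At radius $r$ the error is $O(\log r)$ in the plane and $O(\sqrt{\log r})$ for $d\ge3$, by work of Jerison, Levine and Sheffield~\cite{JLS1,JLS2} and of Asselah and Gaudilli\`ere~\cite{AG1,AG2}. The average fluctuations are described by the Gaussian Free Field (GFF), both on $\Z^d$~\cite{JLS3} and on the cylinder $\Z_N\times\Z$~\cite{JLS4}. Bou-Rabee, Silvestri and Yadin~\cite{BSY} recently extended the latter result to a large class of vertex-transitive bases, which shows that the GFF limit is universal with respect to the underlying graph.

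This paper is about universality with respect to the \emph{dynamics}. The results above all concern one microscopic rule, and their proofs use the abelian property or the exact harmonic martingales of that rule. Suppose instead that a particle sticks to a vacant site only with probability $p$, and is otherwise reflected. Then neither tool is available. As $p\to0$ the rule even tends to that of the Eden model, whose roughness is believed to be polynomial and non-Gaussian. On the other hand, the heuristic continuum theory of Laplacian fronts~\cite{KM} ignores such details, and suggests logarithmic roughness and a Gaussian law for every $p>0$. We prove this, for every boundary rule of bounded range.

\subsection{Statement of results}

Fix $d\ge2$, $K\ge1$ and $\kappa\in(0,1]$. Let $A(0)=\emptyset$, $\xi_1=0$ and $A(1)=\{0\}$. For $n\ge1$, particle $n+1$ starts at the origin and moves until it first steps on a site $\xi_{n+1}\notin A(n)$. It settles there, and $A(n+1)=A(n)\cup\{\xi_{n+1}\}$.

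\begin{Definition}\label{def:rule}
The process follows a \emph{local rule} if each step is declared, before it is taken, to be of one of two kinds.
\begin{itemize}
\item[(i)] A \emph{free step} is a simple random walk step, independent of the past. It is permitted only from a site whose $2d$ neighbours are all occupied.
\item[(ii)] A \emph{contact step} has length at most $K$. Conditionally on the past, it ends at a vacant site with probability at least $\kappa$.
\end{itemize}
\end{Definition}

Nothing else is assumed. The declaration and the law of a contact step may depend on the position, on the entire history and on extra randomness. In particular no symmetry, monotonicity or Markov property is required. Constants $c,C>0$ depend only on $d,K,\kappa$ unless stated otherwise. We write $B(z,s)$ for the open Euclidean ball, or for its lattice points, and $B_s=B(0,s)$. Let $\omega$ be the volume of the unit ball and $Q_z$ the unit cube centred at $z$.

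\begin{Theorem}\label{th:max}
For every $\nu>0$ there is $C=C(\nu,d,K,\kappa)$ such that, for every local rule and every $r\ge2$,
\[
\PP\Big(B_{r-C\log r}\subseteq A(\lfloor\omega r^d\rfloor)\subseteq B_{r+C\log r}\Big)\ge1-r^{-\nu}.
\]
\end{Theorem}

The order $\log r$ cannot be improved within this class, in any dimension (Remark~\ref{rk:sharp}).

Let $N(z)$ be the index of the particle that settles at $z$. Following~\cite{JLS3}, we measure fluctuations by the \emph{lateness}
\[
L(z)=\big(N(z)/\omega\big)^{1/d}-|z| .
\]
For $d=2$, let $\mathfrak h$ be the centred Gaussian distribution on $\R^2$ with covariance
\begin{equation}\label{eq:cov}
\frac1{2\pi}\log\frac{\max(|x|,|x'|)}{|x-x'|}.
\end{equation}
This is the whole-plane GFF with its averages on circles about the origin removed. Put $h(z)=\int_{Q_z}\mathfrak h$, so that $h(z)$ has variance $\frac1{2\pi}\log(1+|z|)+O(1)$. For $d\ge3$ put $h=0$. The main theorem says that $L=h+O(1)$.

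\begin{Theorem}\label{th:GFF}
For every local rule there is a coupling of the process with $h$ such that, for all $r\ge1$,
\[
\frac1{r^d}\sum_{z\in B_r}\E\exp\big(c\,|L(z)-h(z)|\big)\le C .
\]
\end{Theorem}

For $g\in C_c^\infty(\R^2)$ with $\int g=0$, and for $\ell\ge1$, set
\[
g_\ell(v)=\ell^{-2}\int_{Q_v}g(x/\ell)\,dx,\qquad
\sigma^2(g)=\frac1{2\pi}\iint g(x)g(x')\log\frac1{|x-x'|}\,dx\,dx' .
\]
Thus $\sigma^2(g)$ is the variance of the whole-plane GFF tested against $g$.

\begin{Corollary}\label{cor}
Let $d=2$, and let $z_r$ be uniform on $B_r$ and independent of the process. For every local rule the following hold as $r\to\infty$.
\begin{itemize}
\item[(a)] $\E L(z_r)^2=\frac1{2\pi}\log r+O(\sqrt{\log r})$, and $L(z_r)/\sqrt{\log r}\Rightarrow\cN(0,\frac1{2\pi})$.
\item[(b)] With probability tending to one, $\max_{B_r}L\ge c\log r$ and $\min_{B_r}L\le-c\log r$.
\item[(c)] The fields $(L(z_r+v)-L(z_r))_{v\in\Z^2}$ are tight. Every subsequential limit $\phi$ scales to the GFF: for every $g$ as above,
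\[
\sum_vg_\ell(v)\phi(v)\Rightarrow\cN(0,\sigma^2(g))\qquad\text{as }\ell\to\infty .
\]
\item[(d)] For every $\eps>0$, the law of $\sum_vg_\ell(v)L(z_r+v)$ is within L\'evy distance $\eps$ of $\cN(0,\sigma^2(g))$ for all but at most $C(g,\eps)$ dyadic scales $\ell\in[1,r]$.
\end{itemize}
\end{Corollary}

Part (c) is the usual formulation of GFF convergence for gradient interface models~\cite{NS}. Here it holds without any knowledge of uniqueness or ergodicity of the limit $\phi$.

\begin{Remark}\label{rk:macro}
At the macroscopic scale $\ell\asymp r$, the error in Theorem~\ref{th:GFF} has the same order as the field. We do not prove convergence at that scale for all rules, and it should not be expected, since a rule may change its behaviour from one radius to the next. Theorem~\ref{th:stick} below proves it for one family of non-abelian rules.
\end{Remark}

\subsection{Examples}

\subsubsection{Relaxation and adversarial rules}
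IDLA is a local rule with $K=1$ and $\kappa=1/(2d)$. We may also move each particle, after it exits, to the best connected vacant site within a fixed distance, which imitates surface tension. We may instead move it to the worst connected one, or let an adversary choose. Theorems~\ref{th:max} and~\ref{th:GFF} apply in each case. In particular, anisotropic boundary kinetics cannot deform the limit shape.

\subsubsection{Sticking probabilities}
Give each directed edge a number $p_{xy}\in[p,1]$, where $p>0$. A particle at $x$ picks a uniform neighbour $y$, and moves there if $y$ is occupied. If $y$ is vacant, the particle settles at $y$ with probability $p_{xy}$ and otherwise stays at $x$. This is a local rule with $\kappa=p/(2d)$, so the results above hold for every $p>0$. When $p\ge3/4$ we also obtain the analogue of the central limit theorems of~\cite{JLS3,JLS4,BSY}.

\begin{Theorem}\label{th:stick}
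Let $d=2$ and $p_{xy}\in[\frac34,1]$ for all $x\sim y$. For every harmonic polynomial $\varphi$ with $\varphi(0)=0$ there are bounded deterministic numbers $b_r(\varphi)$, linear in $\varphi$, such that as $r\to\infty$
\[
\frac1r\sum_{z\in A(\lfloor\pi r^2\rfloor)}\varphi(z/r)-b_r(\varphi)\Rightarrow\cN\Big(0,\int_{|x|<1}\varphi(x)^2\,dx\Big).
\]
\end{Theorem}

The variance is the same as for IDLA. We leave the case $p<3/4$ of this last statement open.

\subsection{Related results}

\subsubsection{Fluctuations of IDLA}
Besides the papers cited above, Asselah and Gaudilli\`ere~\cite{AG3} proved lower bounds of order $\sqrt{\log r}$ for the maximal fluctuations. Corollary~\ref{cor}(b) gives the order $\log r$ for all planar local rules, IDLA included. We borrow two ideas from~\cite{JLS1}: testing the cluster against a discrete Poisson kernel, and excluding thin tentacles. Proposition~\ref{pr:tent} is a version for local rules of the tentacle estimates in~\cite{JLS1,AG2}.

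\subsubsection{Variants of the dynamics}
Sticking probabilities are a standard ingredient of aggregation models in physics~\cite{WS}. Levine and Peres~\cite{LP1,LP2} bounded the fluctuations of rotor-router aggregation, which is abelian, by writing its defect from harmonicity as the divergence of a bounded flow. Our term $S$ below plays the same role. For the non-abelian model of competitive erosion, a macroscopic interface was established in~\cite{GLPP}. We know of no earlier logarithmic bound or GFF limit for IDLA with reflection or relaxation at the boundary.

\subsection{Overview of the proof}

We use the classical exponential embedding~\cite{AK}. Each site $y$ has an independent exponential capacity $E_y$, mass flows to the vacant sites according to the law of the next landing, and a site is added when it is full. For a local rule, the contact steps can be charged to nearby landing sites. Their whole effect is then a dipole $J(y)$ at each site, with $|J(y)|\le CE_y$. We know nothing else about $J$, and for Theorems~\ref{th:max} and~\ref{th:GFF} we need nothing else.

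The main step is a pointwise linearisation. With $P_z$ the Poisson kernel of $B_{|z|}$, we show that
\[
L(z)=\sum_{|y|<|z|}(E_y-1)P_z(y)-\sum_{|y|<|z|}J(y)\cdot\nabla P_z(y)+O(1),
\]
where the error has exponential tails, uniformly in $z$. One inequality holds because the nonlinear terms have a sign. For the other we look at a site where the error is locally largest, and show that it must be the tip of a thin tentacle.

The first sum does not depend on the rule, and we couple it to the GFF. The second can be as large as $\log|z|$ at a given site. However, it is a singular integral of an essentially bounded field, so by Calder\'on--Zygmund theory it is of order one at most sites. This replaces the mixing estimates one would otherwise need for $J$.

\subsection{Organization of the article}
Section~\ref{sec:apriori} contains two a priori bounds. Section~\ref{sec:harm} sets up the capacities and the harmonic test functions, and states the linearisation (Proposition~\ref{pr:lin}). Sections~\ref{sec:GFF} and~\ref{sec:stick} prove Theorems~\ref{th:GFF} and~\ref{th:stick}, assuming that proposition and Theorem~\ref{th:max}. These two results are proved in Section~\ref{sec:max}.

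\section{A priori bounds}\label{sec:apriori}

Each particle takes finitely many steps in expectation, because the cluster is finite and each contact step has a chance $\kappa$ of being the last.

\begin{Lemma}\label{le:finite}
For each fixed $z$ we have $\PP(N(z)>n)\le C_ze^{-c_zn}$.
\end{Lemma}

\begin{proof}
Fix a shortest lattice path from $0$ to $z\ne0$. While $z$ is vacant, each particle follows this path until its first contact step with probability at least $(2d)^{-|z|_1}$. That step occurs before $z$ is reached. With probability at least $\kappa$ the particle then settles within distance $K$ of the path. This can happen only a bounded number of times.
\end{proof}

\begin{Proposition}[Thin tentacles]\label{pr:tent}
There is $b>0$ such that, for $1\le\la\le|z|$,
\[
\PP\big(|A(N(z))\cap B(z,\la)|\le b\la^d\big)\le Ce^{-c\la}.
\]
\end{Proposition}

\begin{proof}
We first find $C_1\ge K$ with the following property. Let $k\ge1$ and $w=C_1k^{1/d}$. If a particle is at $x$ and $B(x,w)$ has at most $k$ occupied sites, then with conditional probability at least $31/32$ it settles in $B(x,w)$ before leaving that ball.

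Let $\ell=C_2k^{1/d}$. A simple random walk run for $\lfloor\ell^2/4\rfloor$ steps moves a distance $\ell$ with probability at most $1/4$. It ends in a given set of $k$ sites with probability at most $Ck\ell^{-d}\le1/4$, if $C_2$ is large. Free steps never reach a vacant site. So with probability at least $1/2$ the particle takes a contact step before moving a distance $\ell$, and with probability at least $\kappa/2$ it settles within distance $\ell+K$. Repeating this a bounded number of times gives the property.

Now fix $4w<s\le\la$. Call a particle a \emph{trial} if it is released when $B(z,s)$ has at most $k$ occupied sites, and it visits an occupied site of $B(z,s-2w)$. Let $x$ be the first such site, so that $s-3w\le|x-z|<s-2w$. The trial \emph{succeeds} if the particle then settles in $B(x,w)$ before leaving it. Each success adds a site to $B(z,s)\setminus B(z,s-4w)$, so there are at most $k+1$ successes. Each trial fails with conditional probability at most $1/32$. Hence there are more than $k/2$ failures with probability at most $2^{3k/2+2}32^{-k/2}=4\cdot2^{-k}$. Outside this event, for all $n$,
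\begin{equation}\label{eq:halve}
|A(n)\cap B(z,s)|\le k\quad\Longrightarrow\quad|A(n)\cap B(z,s-4w)|\le k/2 ,
\end{equation}
because every site of the smaller ball was then added by a failed trial.

Apply \eqref{eq:halve} successively with $k_j=2^{-j}b\la^d$, starting from $s=\la$, as long as $k_j\ge\la/(4K)$. For $b$ small and $\la$ large the radius decreases by less than $\la/2$ in total. So, outside an event of probability $Ce^{-c\la}$, the bound $|A(n)\cap B(z,\la)|\le b\la^d$ implies $|A(n)\cap B(z,\la/2)|<\la/(4K)$. This is impossible for $n=N(z)$, since $z$ is then joined to the origin by a chain of occupied sites with gaps at most $K$.
\end{proof}

\section{Discrete harmonic functions and local rules}\label{sec:harm}

\subsection{Exponential capacities}

Let $\cF_n$ record everything up to the settling of particle $n$, and let $\mu_n(y)=\PP(\xi_{n+1}=y\mid\cF_n)$. We realise the process as follows. Let $(E_y)_{y\in\Z^d}$ be independent exponential variables of mean one, and put $T_0=0$ and $m_0=0$. After time $T_n$, let the mass $m_t(y)$ grow at rate $\mu_n(y)$, until the first time $T_{n+1}$ at which $m_t(y)=E_y$ for some vacant $y$. Set $\xi_{n+1}=y$. Then sample the rest of $\cF_{n+1}$ from its conditional law given $\cF_n$ and $\xi_{n+1}$, using fresh randomness.

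By lack of memory, the process has the correct law, and $T_{n+1}-T_n$ is a mean one exponential variable independent of the past. Write $A_t=A(n)$ for $T_n\le t<T_{n+1}$, and
\[
T(z)=T_{N(z)},\qquad R(z)=\big(T(z)/\omega\big)^{1/d}.
\]
We have $m_t(y)\le E_y$, with equality exactly when $y\in A_t$. If $y\ne0$ and $m_t(y)>0$, then $y$ is within distance $K$ of $A_t$.

We often use Bernstein's inequality. For deterministic weights $a$, for $s>0$ and for $q\ge2$,
\begin{equation}\label{eq:bern}
\begin{split}
\PP\Big(\Big|\sum_ya_y(E_y-1)\Big|\ge s\Big)&\le2\exp\Big(-c\min\Big\{\frac{s^2}{\|a\|_2^2},\frac s{\|a\|_\infty}\Big\}\Big),\\
\Big\|\sum_ya_y(E_y-1)\Big\|_q&\le C\big(\sqrt q\,\|a\|_2+q\|a\|_\infty\big).
\end{split}
\end{equation}
In particular, if $0\le a\le C$ then $\sum_ya_yE_y\le2\|a\|_1+s$ with probability at least $1-2e^{-cs}$.

\subsection{A mean value identity}

\begin{Lemma}\label{le:identity}
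There are signed measures $D_t^y$ of total mass zero, supported within distance $2K$ of $y$, with $D_0^y=0$ and total variation
\[
\|D^y_t-D^y_s\|\le\tfrac2\kappa\big(m_t(y)-m_s(y)\big)\qquad(0\le s\le t\le\infty),
\]
such that the following holds for $M^y_t(f)=m_t(y)f(y)-D_t^y(f)$. If $t\le T(z)$, and $f$ is discrete harmonic except possibly at $z$ and its neighbours, then
\begin{equation}\label{eq:mv}
\sum_yM_t^y(f)=tf(0).
\end{equation}
\end{Lemma}

\begin{proof}
Condition on $\cF_n$, with $1\le n<N(z)$. Let $w(x,x')$ be the expected number of contact steps of the next particle from $x$ to $x'$. Free steps are never taken from $z$ or its neighbours, so they do not change the expectation of $f$. Therefore
\[
\sum_y\mu_n(y)f(y)-f(0)=\sum_x\Theta_x(f),\qquad\text{where}\quad\Theta_x=\sum_{x'}w(x,x')(\delta_{x'}-\delta_x).
\]
Let $s(x)=\sum_{y\notin A(n)}w(x,y)$. By Definition~\ref{def:rule}(ii), $\|\Theta_x\|\le2s(x)/\kappa$. For $y\notin A(n)$ put
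\[
\dot D_n^y=\sum_{x:\,s(x)>0}\frac{w(x,y)}{s(x)}\,\Theta_x ,
\]
and put $\dot D^y_n=0$ if $y\in A(n)$ or $n=0$. This definition does not involve $z$, and we use it for all $n$. We have $\sum_y\dot D_n^y=\sum_x\Theta_x$. Since $\sum_xw(x,y)=\mu_n(y)$ for vacant $y$, we also have $\|\dot D_n^y\|\le2\mu_n(y)/\kappa$. Let $D_t^y$ grow at rate $\dot D_n^y$ during $[T_n,T_{n+1})$, and integrate in time.
\end{proof}

The dipole at $y$ is the vector
\[
J(y)=\sum_x(x-y)\,D^y_\infty(x),\qquad\text{which satisfies}\quad|J(y)|\le CE_y .
\]

\subsection{The Poisson kernel}

For $z\ne0$ write $r=|z|$ and $\zeta(y)=\big||y|-r\big|$, and let $\jb x=1+|x|$. Define
\[
P_z(y)=\frac{r^2-|y|^2}{d\omega\,r\,|z-y|^d}\quad(y\ne z),\qquad P_z(z)=0 .
\]
Gradients $\nabla P_z$ are taken in $y$. For $|y|\le3r$ and $y\neq z$ we have
\begin{equation}\label{eq:P}
|P_z(y)|\asymp\frac{\zeta(y)}{|y-z|^d},\qquad|\partial^jP_z(y)|\le C_j|y-z|^{1-d-j},
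\end{equation}
where $\partial^j$ is any derivative of order $j\ge0$ in $(z,y)$.

Most sums below are estimated by splitting them according to the dyadic size of $|y-z|$, and using the \emph{shell bound}: a spherical shell of thickness $a\ge1$ meets a ball of radius $s\ge1$ in $O(as^{d-1})$ lattice points. For example, for large $r$ and $0\le\rho\le r$,
\begin{equation}\label{eq:Psum}
\sum_{|y|<\rho}P_z(y)=\frac{\rho^d}{dr^{d-1}}+O(1).
\end{equation}
Indeed, the main term is $\int_{B_\rho}P_z$, by the mean value property. The midpoint rule has total error $O(\sum_y\jb{y-z}^{-d-1})=O(1)$, and the cells meeting $\partial B_\rho$ contribute $O(1)$ by the shell bound.

\begin{Lemma}\label{le:kernel}
There are constants $r_0>C_0$ such that, for $r=|z|\ge r_0$, there is $H_z:\Z^d\to\R$ with the following properties. It is discrete harmonic except at $z$ and its neighbours, and $H_z(0)=P_z(0)$. For $0\le s\le t\le\infty$, writing $M=M_t^y-M_s^y$ and $m=m_t(y)-m_s(y)$:
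\begin{itemize}
\item[(a)] if $|y|\le2r$, then $|M(H_z)-mP_z(y)|\le Cm\jb{y-z}^{-d}$;
\item[(b)] if $\zeta(y)\ge C_0$, then $(r-|y|)\,M(H_z)\ge0$;
\item[(c)] if $|y|<r$, then $M^y_\infty(H_z)=E_yP_z(y)-J(y)\cdot\nabla P_z(y)+O(E_y\jb{y-z}^{-d-1})$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\Phi$ be the fundamental solution with $\nabla\Phi(x)=-x/(d\omega|x|^d)$, vanishing at infinity if $d\ge3$. By~\cite{FU,U}, a multiple $G$ of the potential kernel ($d=2$) or of the Green function ($d\ge3$) of simple random walk satisfies
\[
G(x)=\Phi(x)+c_d+\Psi(x)+O(|x|^{-d-1}).
\]
Here $\Psi$ is smooth and homogeneous of degree $-d$, and $c_d=0$ for $d\ge3$. Let $G_0=(d-2)G$ if $d\ge3$, and $G_0=1/(2\pi)$ if $d=2$. Since
\[
P_z(y)=2\,\frac zr\cdot\nabla\Phi(y-z)-\frac{|y-z|^{2-d}}{d\omega r},
\]
the function
\[
\sum_{i=1}^d\frac{z_i}r\big(G(y-z+e_i)-G(y-z-e_i)\big)-\frac1r\,G_0(y-z)
\]
differs from $P_z(y)$ by $O(\jb{y-z}^{-d-1}+r^{-1}\jb{y-z}^{-d})$. Multiply it by the factor $1+O(r^{-2})$ that makes it equal to $P_z(0)$ at the origin, and call the result $H_z$. Then
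\[
|H_z(y)-P_z(y)|\le\begin{cases}C\jb{y-z}^{-d-1}&\text{if }|y|\le3r,\\ Cr^{-2}|P_z(y)|&\text{if }|y|\ge3r/2.\end{cases}
\]
Parts (a) and (c) follow from Lemma~\ref{le:identity}, \eqref{eq:P} and Taylor's formula. For $|y|\le2r$, part (b) follows from (a) and \eqref{eq:P}. For $|y|>2r$, the function $H_z$ equals $(1+O(1/r))P_z(y)$ within distance $2K$ of $y$, which again gives (b).
\end{proof}

\subsection{The linear field}

Let $f_z(y)=P_z(y)\one_{|y|<|z|}$ and $k_z(y)=\nabla P_z(y)\one_{|y|<|z|}$, with $f_0=0$ and $k_0=0$. Define
\[
\Gamma(z)=\sum_y(E_y-1)f_z(y),\qquad S(z)=\sum_yJ(y)\cdot k_z(y),\qquad F(z)=\Gamma(z)-S(z).
\]

\begin{Lemma}\label{le:osc}
For all $z,z'\in\Z^d$ and $\la\ge0$,
\[
\PP\big(|F(z)-F(z')|\ge C\log(2+|z-z'|)+\la\big)\le Ce^{-c\la}.
\]
\end{Lemma}

\begin{proof}
Let $\ell=|z-z'|\ge1$. The weights $f_z$ and $k_z$ are uniformly bounded. By \eqref{eq:bern} and $|J(y)|\le CE_y$, it suffices to show that
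\[
\sum_y|f_z(y)-f_{z'}(y)|^2+\sum_y|k_z(y)-k_{z'}(y)|\le C\log(2+\ell).
\]
By \eqref{eq:P}, the sites with $|y-z|\le9\ell$ contribute $O(\log(2+\ell))$. If $\ell\ge|z|/4$ there are no other terms. Otherwise let $s=|y-z|>9\ell$. If $y$ lies in both balls $B_{|z|}$ and $B_{|z'|}$, the two differences are $O(\ell s^{-d})$ and $O(\ell s^{-d-1})$. If it lies in just one, then $\zeta(y)\le\ell$, and they are $O(\ell s^{-d})$ and $O(s^{-d})$. The total is $O(1)$, by the shell bound in the second case.
\end{proof}

The next result is proved in Section~\ref{sec:max}.

\begin{Proposition}[Linearisation]\label{pr:lin}
For every local rule, every $z\in\Z^d$ and every $\la\ge0$,
\[
\PP\big(|R(z)-|z|-F(z)|\ge\la\big)+\PP\big(|L(z)-F(z)|\ge\la\big)\le Ce^{-c\la}.
\]
\end{Proposition}

\section{Proof of Theorem \ref{th:GFF}}\label{sec:GFF}

We have $L-h=(L-F)+(\Gamma-h)-S$. Proposition~\ref{pr:lin} controls the first term, and we treat the other two in turn.

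\subsection{The dipole term}

\begin{Lemma}\label{le:S}
For $r\ge1$ and $q\ge4$ we have $\sum_{z\in B_r}\E|S(z)|^q\le(Cq)^qr^d$.
\end{Lemma}

\begin{proof}
For $x,v\in\R^d$ let $k(x,v)=\nabla P_x(v)\one_{|v|<|x|-1}$, a bounded kernel. For a vector field $f$ let $\mathcal Tf(x)=\int k(x,v)\cdot f(v)\,dv$.

We first show that $\mathcal T$ is bounded on $L^2$. Expand $g(s\theta)=\sum_ia_i(s)Y_i(\theta)$ in orthonormal spherical harmonics $Y_i$ of degrees $n_i$, and let $p_i(v)=|v|^{n_i}Y_i(v/|v|)$. Integration against $P_x$ over a sphere is harmonic extension, so
\[
\mathcal T^*g(v)=\sum_i\nabla p_i(v)\int_{|v|+1}^\infty a_i(s)s^{-n_i}\,ds .
\]
The fields $\nabla p_i$ are orthogonal on the unit sphere, with squared norms $n_i(2n_i+d-2)$, and are homogeneous of degree $n_i-1$. For $n\ge1$, Minkowski's inequality shows that the map
\[
a\mapsto\int_0^1u^{n-2}\,|a(\cdot/u)|\,du
\]
has norm at most $(n-1+d/2)^{-1}$ on $L^2(s^{d-1}ds)$. Hence
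\[
\|\mathcal T^*\|^2\le\sup_{n\ge1}\frac{n(2n+d-2)}{(n-1+d/2)^2}\le2 .
\]

Next, we check H\"ormander's condition
\[
\int_{|v-x|>2\ell}|k(x,v)-k(x',v)|\,dv\le C,\qquad\ell=|x-x'| .
\]
If $\ell\ge|x|/4$, the integrand is $O(\ell^{-d})$ and is supported in $B_{5\ell}$. Otherwise it is $O(\ell|v-x|^{-d-1})$, except in a shell of thickness at most $\ell$, where it is $O(|v-x|^{-d})$. The bound follows in both cases. By the Calder\'on--Zygmund theorem~\cite[Chapter~I, \S5]{Stein}, $\mathcal T^*$ is therefore of weak type $(1,1)$. Marcinkiewicz interpolation and duality give
\begin{equation}\label{eq:CZ}
\|\mathcal Tf\|_{L^q}\le Cq\|f\|_{L^q}\qquad(q\ge4).
\end{equation}

The field $J$ is not bounded, so we average it before applying \eqref{eq:CZ}. Tile $\Z^d$ by blocks of side $\lceil q\rceil$, and identify each block with the union of its cells $Q_y$. Let $f$ be the block average of $J$, set to zero outside $B_{r+\sqrt d}$. By \eqref{eq:bern}, $\E|f(v)|^q\le C^q$ for every $v$. Hence $\E\|\mathcal Tf\|_{L^q}^q\le(Cq)^qr^d$.

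For $z\in B_r$ and $x\in Q_z$ we have $\mathcal Tf(x)=\sum_yJ(y)\cdot\bar k(x,y)$, where $\bar k(x,y)$ is the average of $k(x,\cdot)$ over the block of $y$. If $v$ lies in $Q_y$ or in an adjacent cell, then \eqref{eq:P} gives
\[
|k_z(y)-k(x,v)|\le C\jb{y-z}^{-d-1}+C\jb{y-z}^{-d}\one_{\zeta(y)\le C},
\]
and the sum of the right side over $y$ is $O(1)$. Telescoping along lattice paths inside blocks, we see that the weights $w_y=\sup_{x\in Q_z}|k_z(y)-\bar k(x,y)|$ have sum at most $Cq$. They are also bounded. Since $|S(z)-\mathcal Tf(x)|\le C\sum_yw_yE_y$, inequality \eqref{eq:bern} shows that this difference has $L^q(\PP)$ norm at most $Cq$. Integrating over $x\in Q_z$ and summing over $z$ completes the proof.
\end{proof}

\subsection{Coupling with the GFF}

\begin{Lemma}\label{le:couple}
The capacities can be coupled with $h$ so that $\|\Gamma(z)-h(z)\|_q\le Cq$ for all $z$ and all $q\ge2$.
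\end{Lemma}

\begin{proof}
For $d\ge3$ we have $\|f_z\|_2\le C$, and \eqref{eq:bern} suffices. For $d=2$ we use a dyadic coupling in the style of Koml\'os, Major and Tusn\'ady~\cite{KMT}.

Blocks of level $j$ are the dyadic rectangles of size $2^{\lceil j/2\rceil}\times2^{\lfloor j/2\rfloor}$. A block $I$ of level $j\ge1$ has $n=2^j$ sites, and is the union of two blocks $I',I''$ of level $j-1$. The functions $\psi_I=(\one_{I'}-\one_{I''})/\sqrt n$ form an orthonormal basis of $\ell^2(\Z^2)$. Let $E_I=\sum_{y\in I}E_y$ and $\beta_I=(E_{I'}-E_{I''})/E_I$.

By the beta--gamma algebra, the $\beta_I$ are independent, $\beta_I$ is independent of $E_I$, and $\beta_I$ has density proportional to $(1-\beta^2)^{n/2-1}$. This is the law of one coordinate of a uniform unit vector in $\R^{n+1}$. Take independent chi-square variables $V_I$ with $n+1$ degrees of freedom. Then the variables $\gamma_I=\beta_I\sqrt{V_I}$ are independent standard Gaussians, and $W=\sum_I\gamma_I\psi_I$ is a white noise on $\Z^2$. The Haar coefficients of $E-1-W$ are
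\[
Y_I=\beta_I\big(E_I/\sqrt n-\sqrt{V_I}\big).
\]
Within one level they are independent and symmetric. For $n\ge q$ we have $\|Y_I\|_q\le C\sqrt{q/n}\cdot\sqrt q$.

Let $\Pi_j$ be the projection on the levels at most $j$. Then $\|\Pi_jf_z\|_\infty\le C$ and $\|\Pi_jf_z\|_2^2\le Cj$. Indeed, blocks within distance $C2^{j/2}$ of $z$ contribute $O(j)$ by \eqref{eq:P}, and on the other blocks $f_z$ oscillates by $O(2^{j/2}|y-z|^{-2})$. Put $j_0=\lceil2\log_2q\rceil$. By \eqref{eq:bern}, the pairings of $\Pi_{j_0}f_z$ with $E-1$ and with $W$ have $L^q$ norm $O(\sqrt{qj_0}+q)$. By Khintchine's inequality, a level $j>j_0$ contributes at most $C\sqrt{qj}\cdot q2^{-j/2}$. Summing,
\begin{equation}\label{eq:haar}
\Big\|\Gamma(z)-\sum_yf_z(y)W_y\Big\|_q\le Cq .
\end{equation}

Extend $W$ to a white noise on $\R^2$ with $W(Q_y)=W_y$. In complex notation, define $\mathfrak h(x)=\int\widetilde P_x(v)\,W(dv)$ as a distribution in $x$, where $\widetilde P_x$ vanishes for $|v|\ge|x|$ and
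\[
\widetilde P_x(v)=\frac{|x|}{|v|}\Big(P_x(v)-\frac1{2\pi|x|}\Big)=\frac1{\pi|v|}\sum_{k\ge1}\operatorname{Re}(v/x)^k\qquad(|v|<|x|).
\]
For $|x'|\le|x|$ we get $\int\widetilde P_x\widetilde P_{x'}=\sum_{k\ge1}\operatorname{Re}(x'/x)^k/(2\pi k)$, which equals \eqref{eq:cov}. On $B_{|x|}$ we have $|\widetilde P_x-P_x|\le C/|x|$ and $|\widetilde P_x(v)|\le C/|x-v|$. Together with \eqref{eq:P}, this shows that $\int_{Q_z}\widetilde P_x\,dx$ is within $O(1)$, in $L^2(\R^2)$, of the step function $\sum_yf_z(y)\one_{Q_y}$. So $h(z)-\sum_yf_z(y)W_y$ is a centred Gaussian of bounded variance, and the lemma follows from \eqref{eq:haar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:GFF}]
Proposition~\ref{pr:lin} and Lemmas~\ref{le:S} and~\ref{le:couple} give
\[
\sum_{z\in B_r}\E|L(z)-h(z)|^q\le(Cq)^qr^d\qquad(q\ge4).
\]
Now sum the exponential series.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
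Write $e=L-h$. By \eqref{eq:cov},
\begin{equation}\label{eq:covh}
\E\,h(z)h(z')=\frac1{2\pi}\log\frac{1+\max(|z|,|z'|)}{\jb{z-z'}}+O(1).
\end{equation}
Part (a) follows, since $e(z_r)$ is bounded in $L^2$.

For (b), let $0<\gamma\le1$ be at most the constant $c$ of Theorem~\ref{th:GFF}, and let $Y=\sum_{z\in B_r}e^{\gamma h(z)}$. By \eqref{eq:covh}, $\E Y\asymp r^{2+\gamma^2/4\pi}$ and $\E Y^2\le C(\E Y)^2$. Hence $Y\ge\E Y/2$ with probability bounded below. As a function of the white noise, $\log Y$ has Lipschitz constant $O(\sqrt{\log r})$. Gaussian concentration therefore gives $\log Y\ge(2+\gamma^2/4\pi-o(1))\log r$ with probability tending to one. On the other hand,
\[
Y\le\exp\big(\gamma\max_{B_r}L\big)\sum_{z\in B_r}e^{\gamma|e(z)|},
\]
and the last sum has mean $O(r^2)$. So $\max_{B_r}L\ge(\gamma/4\pi-o(1))\log r$. The minimum is treated in the same way.

For (c) and (d), note that $\sum_vg_\ell(v)=0$. Summation by parts then gives
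\begin{equation}\label{eq:ghat}
|\widehat{g_\ell}(\theta)|\le C_g\min\{\ell|\theta|,(\ell|\theta|)^{-1}\},\qquad\theta\in[-\pi,\pi]^2 .
\end{equation}
By \eqref{eq:cov}, the variance of $\sum_vg_\ell(v)h(z+v)$ tends to $\sigma^2(g)$ when $\ell\to\infty$ and $|z|/\ell\to\infty$.

The increments of $h$ around $z_r$ converge in law to those of the whole-plane GFF averaged over cells. The fields $e(z_r+\cdot)$ are tight, and their limit points are stationary with finite variance. This gives the tightness in (c). If such a limit point has spectral measure $\varrho$, its pairing with $g_\ell$ has second moment $\int|\widehat{g_\ell}|^2d\varrho$. This tends to zero by \eqref{eq:ghat} and dominated convergence, which proves (c).

Finally, apply Plancherel's identity to $e\one_{B_{C_gr}}$. By \eqref{eq:ghat},
\[
\sum_{j:\,1\le2^j\le r}\E\Big|\sum_vg_{2^j}(v)\,e(z_r+v)\Big|^2\le C_g .
\]
So all but boundedly many terms are small. Discarding also boundedly many scales near $1$ and near $r$ gives (d).
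\end{proof}

\section{Proof of Theorem \ref{th:stick}}\label{sec:stick}

Here $d=2$ and $p_{xy}\ge3/4$. We show that the model is monotone, and deduce that the effect of the reflections is self-averaging.

For finite $A\ni0$, let $4v_A(x)$ be the expected number of steps that a particle takes from $x$ when the cluster is $A$. Then $v_A=0$ off $A$, and for $x\in A$
\begin{equation}\label{eq:robin}
\sum_{y\sim x,\,y\in A}\big(v_A(x)-v_A(y)\big)+\sum_{y\sim x,\,y\notin A}p_{xy}v_A(x)=\one_{x=0}.
\end{equation}
For $y\notin A$ let $\bq_A(y)=(p_{xy}v_A(x))_{x\sim y}\in\R^4$, and let $\bq_A=0$ on $A$. We use the $\ell^1$ norm on $\R^4$, so the landing law is $\mu_A(y)=|\bq_A(y)|$. The masses $m_t$ are now deterministic functions of the capacities.

\begin{Lemma}\label{le:mono}
If $A\subseteq A'$ then $v_A\le v_{A'}$. If $A\subseteq B_{s-1}$ then $\sum_xv_A(x)\le Cs^2$, and $v_A(x)\le C(s-|x|)/s$ for $x\in A$ with $|x|\ge s/2$.
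\end{Lemma}

\begin{proof}
We may assume $A'=A\cup\{y\}$. Extend $v_A$ by giving it the value $\frac14\max_{x\sim y}v_A(x)$ at $y$. For $x\in A$ adjacent to $y$, the term $p_{xy}v_A(x)$ in \eqref{eq:robin} is replaced by a term which is at most $\frac34v_A(x)$. At $y$, the left side of the equation for $A'$ is at most $4\cdot\frac14\max_{x\sim y}v_A(x)-\sum_{x\sim y}v_A(x)\le0$. So the extension is a subsolution for $A'$, and the maximum principle gives the first claim.

Let $4w$ be the Green function of simple random walk from $0$, killed outside $B_s$. For neighbours $x,y\in B_s$ we have $w(y)\ge w(x)/4$. Hence $w$ is a supersolution of \eqref{eq:robin}, and $v_A\le w$. The stated bounds are standard for $w$; see~\cite[Chapter~1]{Lawler}.
\end{proof}

Let $\bj(y)=\int_0^\infty\bq_{A_t}(y)\,dt$. For $y\ne0$ this records how the mass $E_y$ is divided among the four edges into $y$.

\begin{Lemma}\label{le:LLN}
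If $\bc_r(y)\in\R^4$ are deterministic and uniformly bounded, then
\[
r^{-2}\sum_{0<|y|<r}\bc_r(y)\cdot\big(\bj(y)-\E\bj(y)\big)\to0\qquad\text{in probability.}
\]
\end{Lemma}

\begin{proof}
The sites with $|y|<\alpha r$ contribute $O(\alpha^2)$ in $L^1$. So we fix $\alpha>0$, discard them, and let constants depend on $\alpha$. Put $w=\sqrt r$, $\cL=C\log r$ and $\cA_i=\{y:iw\le|y|<(i+1)w\}$. Fix $i$ with $\alpha r/2\le iw\le r$. Let $E'$ agree with $E$ on $\cA_{i-1}\cup\cA_i\cup\cA_{i+1}$, and be an independent copy elsewhere. Primes refer to the process built from $E'$. We claim that
\begin{equation}\label{eq:forget}
\E\sum_{y\in\cA_i}|\bj(y)-\bj'(y)|\le C\cL^4rw^{5/6}.
\end{equation}

This implies the lemma. Indeed, by \eqref{eq:forget}, the part of the sum over $\cA_i$ is within $o(rw)$ in $L^1$ of its conditional expectation given the capacities in the three annuli. These conditional expectations have second moments $O(r^2w^2)$, and are independent when their indices differ by at least $3$. So their sum has variance $O(r^3w)=o(r^4)$.

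We now prove \eqref{eq:forget}. By Lemma~\ref{le:osc} and Proposition~\ref{pr:lin}, we may discard an event of probability $r^{-10}$ and assume that $|R(z)-|z||\le\cL$ and $E_z\le\cL$ on $B_{3r}$, in both processes. Then each $y\in\cA_i$ receives mass only at times within $Cr\cL$ of $\pi|y|^2$. By Lemma~\ref{le:mono}, it does so at rate at most $C\cL/r$.

\emph{Contraction.} The first step is the usual $L^1$ contraction for monotone conservative dynamics~\cite{CT}, keeping track of the dissipation. Let $e_t=E-m_t$, $t_1=\pi(i-\frac12)^2w^2$ and $t_2=\pi(i+\frac32)^2w^2$. For $|s|\le Cr\cL$ and $t\in[t_1,t_2]$ put
\[
\Phi_s(t)=\sum_{|y|<(i+2)w}\big(e'_{t+s}(y)-e_t(y)\big)_+ .
\]
At $t=t_1$ the summand vanishes outside an annulus of width $C\cL$, so $\Phi_s(t_1)\le Cr\cL^2$.

Write $A=A_t$, $A'=A'_{t+s}$ and $U=A\cup A'$. Let $W$ be the set where the summand is positive. It contains $A\setminus A'$ and is disjoint from $A'$. By Lemma~\ref{le:mono}, $\mu_U\ge\mu_{A'}$ off $U$. Both are probability measures, so the total excess of $\mu_U$ over $\mu_{A'}$ off $U$ is $\mu_{A'}(A\setminus A')$. Hence, for almost every $t$,
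\begin{align*}
\frac{d\Phi_s}{dt}&=\sum_{W\setminus A}(\mu_A-\mu_{A'})-\mu_{A'}(A\setminus A')\\
&\le-\sum_{W\setminus A}(\mu_U-\mu_A)\le-\sum_{W\setminus A}\big|(\bq_{A'}-\bq_A)_+\big| .
\end{align*}
Integrating over $t$ and $s$, we obtain
\begin{equation}\label{eq:diss}
\sum_{y\in\cA_i}\int_{|s|\le Cr\cL}\int_{t_1}^{t_2}\one_{0<e_t(y)<e'_{t+s}(y)}\,\big|(\bq_{A'}(y)-\bq_A(y))_+\big|\,dt\,ds\le Cr^2\cL^3 .
\end{equation}

\emph{Comparison at one site.} Fix $y\in\cA_i$. For $0<a<E_y$, let $u(a)=r\,\bq_{A_t}(y)$ at the time $t$ when $m_t(y)=a$, and define $u'$ likewise. These functions are nondecreasing in each coordinate and bounded by $C\cL$. Moreover
\[
\bj(y)=\int_0^{E_y}\frac{u(a)}{|u(a)|}\,da,\qquad\int_0^{E_y}\frac{da}{|u(a)|}\le C\cL .
\]
Let $I(y)=\iint_{a'<a}|(u'(a')-u(a))_+|\,da\,da'$. Changing variables in \eqref{eq:diss} gives $\sum_{y\in\cA_i}I(y)\le Cr\cL^5$.

Let $\eta=w^{-1/3}$ and $2\eta<a<E_y$. Restrict the integral $I(y)$ to $[a-\eta,a]\times[a-2\eta,a-\eta]$. By monotonicity, $|(u'(a-2\eta)-u(a))_+|\le\eta^{-2}I(y)$. Using monotonicity once more,
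\[
\int_0^{E_y}|(u'-u)_+|\le C\eta\cL+\cL\eta^{-2}I(y).
\]
The same holds with the two processes exchanged. There are $O(rw)$ sites in $\cA_i$, so $\sum_{y\in\cA_i}\int|u-u'|\le C\cL^6rw^{2/3}$. Finally,
\[
|\bj(y)-\bj'(y)|\le2\int_0^{E_y}\min\Big\{1,\frac{|u-u'|}{|u|}\Big\}\le C\Big(\cL\int_0^{E_y}|u-u'|\Big)^{1/2}.
\]
Summing over $y$ with the Cauchy--Schwarz inequality gives \eqref{eq:forget}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stick}]
Let $f=\varphi(\cdot/r)$ and $n=\lfloor\pi r^2\rfloor$. By Theorem~\ref{th:max} we may stop the process when the cluster leaves $B_{2r}$. The discrete Laplacian of $f$ is $O(r^{-4})$ on that ball. Summing the expected increments of $f$ along a trajectory, and using Lemma~\ref{le:mono}, we get
\[
\delta_k:=\E[f(\xi_{k+1})\mid\cF_k]=\frac1r\sum_y\bc_r(y)\cdot\bq_{A(k)}(y)+O(r^{-2}),
\]
where $\bc_r(y)=\big(r(1-p_{xy}^{-1})(f(y)-f(x))\big)_{x\sim y}$ is bounded. In particular $\delta_k=O(1/r)$.

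The martingale $\sum_{k<n}(f(\xi_{k+1})-\delta_k)$ has bounded increments. By Theorem~\ref{th:max}, the sum of their squares, divided by $r^2$, tends to $\int_{|x|<1}\varphi^2$ in probability. So the martingale, divided by $r$, converges to the stated Gaussian law~\cite{McL}.

It remains to treat $\sum_{k<n}\delta_k$. Replacing $\delta_k$ by $(T_{k+1}-T_k)\delta_k$ changes this sum by a martingale of bounded variance. With probability tending to one, $\int_0^{T_n}\bq_{A_t}(y)\,dt=\bj(y)\one_{|y|<r}$ except at $O(r\log r)$ sites, each of capacity $O(\log r)$. Therefore
\[
\frac1r\sum_{k<n}\delta_k-\frac1{r^2}\sum_{0<|y|<r}\bc_r(y)\cdot\bj(y)\to0\qquad\text{in probability.}
\]
Lemma~\ref{le:LLN} concludes the proof, with $b_r(\varphi)=r^{-2}\sum_{0<|y|<r}\bc_r(y)\cdot\E\bj(y)$.
\end{proof}

\section{Maximal fluctuations bound}\label{sec:max}

We return to a general local rule in dimension $d\ge2$, and prove Proposition~\ref{pr:lin} and Theorem~\ref{th:max}. The quantity to control is
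\[
X(z)=|z|+F(z)-R(z),
\]
the amount by which $z$ is earlier than the linear field predicts.

\subsection{Inner bound}

Let $r=|z|\ge r_0$, and set
\[
Z(z)=1+\sum_{|y|\le2r}E_y\Big(\jb{y-z}^{-d-1}+\jb{y-z}^{-d}\one_{\zeta(y)<C_0}\Big).
\]
The weights have bounded sum, so $\PP(Z(z)\ge\la)\le Ce^{-c\la}$. By Lemma~\ref{le:kernel}(c) and \eqref{eq:Psum},
\[
\sum_{|y|<r}M_\infty^y(H_z)=\frac rd+F(z)+O(Z(z)).
\]
We subtract \eqref{eq:mv}, applied with $f=H_z$ and $t=T(z)$. Since $tH_z(0)=R(z)^d/(dr^{d-1})$, this gives
\begin{equation}\label{eq:master}
\begin{split}
\Lambda&:=\frac rd+F(z)-\frac{R(z)^d}{dr^{d-1}}\\
&\phantom{:}=\sum_{|y|<r}(M^y_\infty-M_t^y)(H_z)-\sum_{|y|\ge r}M_t^y(H_z)+O(Z(z)).
\end{split}
\end{equation}

\begin{Proposition}\label{pr:inner}
For all $z$ and $\la\ge0$ we have $\PP(X(z)\le-\la)\le Ce^{-c\la}$.
\end{Proposition}

\begin{proof}
For $|z|<r_0$ use Lemmas~\ref{le:finite} and~\ref{le:osc}. Otherwise, by Lemma~\ref{le:kernel}(b), every site with $\zeta(y)\ge C_0$ makes a nonnegative contribution to the right side of \eqref{eq:master}. The other sites contribute $O(Z(z))$, by Lemma~\ref{le:kernel}(a). So $\Lambda\ge-CZ(z)$. By convexity $R(z)^d\ge r^d+dr^{d-1}(R(z)-r)$, which means that $X(z)\ge\Lambda$.
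\end{proof}

\subsection{Outer bound}

\begin{Proposition}\label{pr:outer}
For all $z$ and $\la\ge0$ we have $\PP(X(z)\ge\la)\le Ce^{-c\la}$.
\end{Proposition}

Let $\eps\in(0,1/100)$ be a small constant, fixed at the end of the proof of Lemma~\ref{le:worse}. Until then, constants $C$ do not depend on $\eps$. Let $\la$ be an integer, large in terms of $\eps$. Given $z$, put
\[
r=|z|,\qquad\rho=r-\la,\qquad a(y)=\eps\la+|y-z|^{1/3}.
\]
When $r\ge\la/2$, define the deterministic sets
\begin{gather*}
W_-=\{\rho-3a(y)\le|y|<\rho\},\qquad W_0=\{\rho\le|y|<r\},\\
W_+=\{r\le|y|\le r+3a(y)\},\qquad V=\{y\in B(z,\la/4):\zeta(y)\le\sqrt\eps\,\la\}.
\end{gather*}
The union $W=W_-\cup W_0\cup W_+$ lies in $B_{2r}$. We claim that
\begin{equation}\label{eq:W}
\begin{gathered}
\sum_{W_-\cup W_+}|P_z(y)|\le C\eps\la,\qquad|V|\le C\sqrt\eps\,\la^d,\\
\sum_W\jb{y-z}^{-d}+\sum_{W_0}P_z(y)^2\le C\log\la .
\end{gathered}
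\end{equation}
All three follow from \eqref{eq:P} and the shell bound, and we give the details of the first. In $W_+$, the sites with $|y-z|\le\eps\la$ contribute $O(\eps\la)$, and those with $|y-z|\asymp s\ge\eps\la$ contribute $O((\eps\la+s^{1/3})^2/s)$. In $W_-$ only distances $s\ge\la$ occur, and they contribute $O((\eps\la+s^{1/3})(\la+s^{1/3})/s)$. The sum over dyadic $s$ is $O(\eps\la+\la^{1/3})$.

We call $z$ \emph{$\la$-good} if (G1) holds and, in case $r\ge\la/2$, also (G2) and (G3) hold.
\begin{itemize}
\item[(G1)] For all $y\in\Z^d$, we have $|F(y)-F(z)|\le a(y)$ and $X(y)\ge-a(y)$.
\item[(G2)] We have $\sum_VE_y\le C\sqrt\eps\,\la^d$, and
\[
\sum_{W_-\cup W_+}E_y|P_z(y)|+\sum_W\frac{E_y}{\jb{y-z}^{d}}+\Big|\sum_{W_0}(E_y-1)P_z(y)\Big|+Z(z)\le C\eps\la .
\]
\item[(G3)] We have $\sum_{y\in B(z,\la/4)}m_{T(z)}(y)>b'\la^d$.
\end{itemize}
For suitable constants $C$ and $b'>0$, independent of $\eps$,
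\begin{equation}\label{eq:good}
\PP(z\text{ is not $\la$-good})\le C_\eps e^{-c_\eps\la}.
\end{equation}
For (G1), this follows from Lemma~\ref{le:osc}, Proposition~\ref{pr:inner} and a union bound over $y$. For (G2), it follows from \eqref{eq:W} and \eqref{eq:bern}. For (G3), Proposition~\ref{pr:tent} provides more than $b(\la/4)^d$ occupied sites in $B(z,\la/4)$. If $b''$ is small, then outside an event of probability $e^{-c\la^d}$ at most $\frac12b(\la/4)^d$ sites of that ball have capacity less than $b''$. This gives (G3).

\begin{Lemma}\label{le:worse}
If $z$ is $\la$-good and $\la\le X(z)<\la+1$, then there is a site $y$ with $T(y)\le T(z)$ and $X(y)>X(z)+|y-z|^{1/3}$.
\end{Lemma}

\begin{proof}
Suppose that there is no such site. Write $t=T(z)$, $R=R(z)$ and $F=F(z)$. Taking $y=0$ in (G1) gives $|F|\le\eps\la+r^{1/3}$. Since $\la\le X(z)\le r+F$, this forces $r\ge\la/2\ge r_0$. Also $\rho+F-1<R\le\rho+F$.

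We first locate the boundary of the cluster at time $t$, using the identity $|y|=R(y)-F(y)+X(y)$. If $T(y)>t$, then (G1) gives
\[
|y|>\rho-1+F-F(y)+X(y)\ge\rho-3a(y).
\]
If $T(y)\le t$, then (G1) and our supposition give
\[
|y|\le r+F-F(y)+X(y)-X(z)\le r+2a(y).
\]
A site with $m_t(y)>0$ is within distance $K$ of $A_t$, so it satisfies $|y|\le r+3a(y)$. Thus only sites of $W$ contribute to the sums in \eqref{eq:master}. By Lemma~\ref{le:kernel}(a) and (G2),
\[
\Lambda=\sum_{W_0}P_z(y)-\sum_{W_0}m_t(y)P_z(y)+O(\eps\la).
\]
With \eqref{eq:Psum} and the definition of $\Lambda$, this becomes
\[
\sum_{W_0}m_t(y)P_z(y)=\frac{R^d-\rho_+^d}{dr^{d-1}}-F+O(\eps\la).
\]

The right side is $O(\eps\la)$. Indeed, if $\rho\ge0$, then $R=\rho+F+O(1)$ and the mean value theorem show that the first two terms add up to $O(1+|F|(\la+|F|)/r)$. This is $O(\eps\la)$, because $|F|\le\eps\la+r^{1/3}$ and $\la\le2r$. If $\rho<0$, then $0\le R\le F\le2\eps\la$, and both terms are $O(\eps\la)$.

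Now take $y\in B(z,\la/4)\setminus V$ with $m_t(y)>0$. It cannot lie in $W_+$, since $3a(y)<\sqrt\eps\,\la$. So it lies in $W_0$, and $P_z(y)\ge c\sqrt\eps\,\la^{1-d}$. The total mass of such sites is therefore at most $C\sqrt\eps\,\la^d$. Adding the capacities of $V$, we obtain
\[
\sum_{y\in B(z,\la/4)}m_t(y)\le C\sqrt\eps\,\la^d .
\]
We fix $\eps$ so small that this contradicts (G3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:outer}]
Suppose that $X(z_0)\ge\la_0$, where $\la_0$ is a large integer. Among the finitely many sites $y$ with $T(y)\le T(z_0)$, let $z$ maximise $X(y)-|y-z_0|^{1/3}$. Put $\la=\lfloor X(z)\rfloor$. Comparing with $y=z_0$ shows that $\la\ge\la_0$ and $|z-z_0|\le(\la+1)^3$. By maximality and subadditivity of the cube root, every $y$ with $T(y)\le T(z)$ satisfies $X(y)\le X(z)+|y-z|^{1/3}$. By Lemma~\ref{le:worse}, $z$ is not $\la$-good. A union bound over $\la$ and $z$, using \eqref{eq:good}, gives
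\[
\PP(X(z_0)\ge\la_0)\le\sum_{\la\ge\la_0}C\la^{3d}e^{-c\la}\le C'e^{-c'\la_0}.\qedhere
\]
\end{proof}

\subsection{Reduction to discrete time}

\begin{proof}[Proof of Proposition \ref{pr:lin}]
The bound for $R(z)$ is the combination of Propositions~\ref{pr:inner} and~\ref{pr:outer}. It remains to compare $R(z)$ with $\rho=(N(z)/\omega)^{1/d}$. Let $r=\jb z$ and $\la\ge1$.

Since $d\ge2$, we have $|T_n^{1/d}-n^{1/d}|\le|T_n-n|/\sqrt n$. Apply Doob's exponential inequality on each dyadic range of $n$. Outside an event of probability $Ce^{-c\la}$, we get
\[
|T_n^{1/d}-n^{1/d}|\le C\big(\la+|\log(n/r^d)|\big)\qquad\text{for all }n\ge1,
\]
and so $|R(z)-\rho|\le C(\la+|\log(\rho/r)|)$. By Lemma~\ref{le:osc} and the bound for $R(z)$, we may also assume $|R(z)-r|\le C(\la+\log r)$. Therefore
\[
|\rho-r|\le C\big(\la+\log r+|\log(\rho/r)|\big).
\]
If $\rho\ge2r$, this gives $\rho/r\le C\la$. If $\rho\le r/2$, it gives $r\le C\la$, because $\rho\ge c$. In all cases $|\log(\rho/r)|\le C\la$, and hence $|R(z)-\rho|\le C\la$.
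\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
By Proposition~\ref{pr:lin}, and Lemma~\ref{le:osc} with $z'=0$,
\[
\PP\big(|L(z)|\ge C\log(2+|z|)+\la\big)\le Ce^{-c\la}.
\]
If $z$ belongs to exactly one of $B_r$ and $A(\lfloor\omega r^d\rfloor)$, then $|L(z)|\ge\big||z|-r\big|$. Sum the probability of this event over all $z$ with $\big||z|-r\big|\ge C'\log r$. For $C'$ large in terms of $\nu$, the sum is at most $r^{-\nu}$.
\end{proof}

\begin{Remark}[Sharpness]\label{rk:sharp}
Fix $z$ with $r=|z|$ large, and a small constant $c_0$. Direct differentiation shows that $|\nabla P_z(x)|\ge c|x-z|^{-d}$ for $0<|x-z|\le c_0r$. For such $x$, let $\beta(x)$ be a unit lattice vector maximising $\beta\cdot\nabla P_z(x)$, and put $\beta=0$ elsewhere. Consider the following rule. At a site $x$ with a vacant neighbour, the particle takes a simple random walk step or the step $\beta(x)$, each with probability $1/2$. All other steps are free. This is a local rule with $K=1$ and $\kappa=1/(4d)$.

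In the proof of Lemma~\ref{le:identity}, the first moment of $\Theta_x$ is now $\theta_x\beta(x)$ with $\theta_x\ge s(x)/2$. Hence $J(y)\cdot\nabla P_z(y)\ge cE_y|y-z|^{-d}$ for $C\le|y-z|\le c_0r/2$, while the sites at larger distance give nonnegative terms. So $S(z)\ge c\log r$ with probability tending to one. Since $\Gamma(z)$ has variance $O(\log r)$, Proposition~\ref{pr:lin} gives $L(z)\le-c\log r$ with probability tending to one. Thus the logarithm in Theorem~\ref{th:max} is needed in every dimension, and the average over $z$ in Theorem~\ref{th:GFF} cannot be removed.
\end{Remark}

\end{document}
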